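\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{quex}[thmx]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Porosity in the main cardioid]{Porosity of Julia sets and uniform linearization in the main cardioid}
\author{Claude}
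\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quadratic polynomials with a non-repelling fixed point whose multiplier satisfies $|\lambda^q-1|\geq\gamma/q$ for all $q\geq1$. Firstly, we show that their Julia sets are porous with a constant depending only on $\gamma$. Consequently, the Hausdorff dimension stays bounded away from two when an attracting multiplier tends nontangentially to a bounded type point of the unit circle. Secondly, we show that the same inequality is necessary and sufficient for the maximal linearizing map to have a uniformly quasiconformal extension to the plane. These results carry the theorems of McMullen and of Douady, Ghys, Herman and \'Swi\k{a}tek from Siegel polynomials into the interior of the main cardioid. The main tool is a surgery that creates an attracting fixed point with dilatation independent of $1-|\lambda|$.
\end{abstract}

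\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Dimension in the main cardioid}

Consider the quadratic family
\[
f_\lambda(z)=\lambda z(1-z),\qquad 0<|\lambda|\leq1,
\]
which is linearly conjugate to $\lambda z+z^2$. When $|\lambda|<1$, the Julia set $J(f_\lambda)$ is a quasicircle. It moves holomorphically with $\lambda$, and Smirnov's theorem \cite{Sm10} gives
\begin{equation}\label{eqn:smirnov}
\dim_H J(f_\lambda)\leq1+|\lambda|^2 .
\end{equation}
The problem we address is whether the dimension actually approaches two as $\lambda$ tends to a given point $\ee(\theta):=e^{2\pi i\theta}$ of the unit circle.

For rational $\theta$, McMullen \cite{McM00} showed that under nontangential approach the dimension converges to that of the parabolic Julia set, which is less than two. For generic $\theta$, it follows from the work of Shishikura \cite{Sh98} that the dimension tends to two.

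An irrational number is \emph{of bounded type} if its partial quotients are bounded. For such $\theta$, Petersen \cite{Pe96} proved that $J(f_{\ee(\theta)})$ has zero area, and McMullen \cite{McM98} proved that it is porous and so has dimension less than two. This does not bound the dimension of nearby Julia sets. Indeed, by Shishikura's theorem, every neighborhood of $\ee(\theta)$ contains attracting multipliers with dimension arbitrarily close to two. To our knowledge, it has remained open whether the dimension stays away from two along the radius ending at $\ee(\theta)$, even for the golden mean. We settle this problem for every $\theta$ of bounded type.

\begin{definition}
For $\gamma>0$, let $X_\gamma$ be the set of multipliers $\lambda$ with $0<|\lambda|\leq1$ such that
\[
|\lambda^q-1|\geq\frac{\gamma}{q}\qquad\text{for all }q\geq1 .
\]
\end{definition}

The point $\ee(\theta)$ belongs to some $X_\gamma$ precisely when $\theta$ is of bounded type. In that case each Stolz angle at $\ee(\theta)$ also lies in some $X_\gamma$; see Lemma \ref{lem:stolz}.

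\begin{definition}
A compact set $J\subset\C$ is \emph{$c$-porous} if every disk of radius $r>0$ centered on $J$ contains a disk of radius $cr$ that misses $J$.
\end{definition}

\begin{thmx}[Uniform porosity]\label{thm:porosity}
For every $\gamma>0$ there are $c,\delta>0$ such that for all $\lambda\in X_\gamma$, the Julia set $J(f_\lambda)$ is $c$-porous and has upper box dimension at most $2-\delta$.
\end{thmx}

This gives the following improvement of (\ref{eqn:smirnov}) near bounded type parameters.

\begin{corx}[Dimension gap]\label{cor:gap}
For every $\theta$ of bounded type, there is $c>0$ depending only on the bound for its partial quotients such that
\[
\dim_H J(f_\lambda)\leq 2-c\,\frac{1-|\lambda|}{|\lambda-\ee(\theta)|}\qquad\text{whenever }0<|\lambda|<1 .
\]
In particular, the dimension is bounded away from two on every Stolz angle at $\ee(\theta)$.
\end{corx}

We do not determine the limiting values of the dimension.

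\begin{quex}
For $\theta$ of bounded type, does $\dim_H J(f_{r\ee(\theta)})$ converge as $r\to1$? If so, is the limit equal to $\dim_HJ(f_{\ee(\theta)})$?
\end{quex}

\subsection{Linearization domains}

Suppose $|\lambda|<1$. There is a unique conformal map $\phi_\lambda$ from $\D$ onto a Jordan domain $\Delta_\lambda$ such that $\phi_\lambda(0)=0$, $\phi_\lambda(\lambda w)=f_\lambda(\phi_\lambda(w))$, and $\phi_\lambda(1)$ is the critical point $1/2$; see \cite[\S8]{Mil06}. When $\lambda=\ee(\theta)$ with $\theta$ of bounded type, the same is true with $\Delta_\lambda$ the Siegel disk, which is moreover a quasidisk. This comes from the surgery of Douady and Ghys \cite{D87,G84} and the real bounds of Herman and \'Swi\k{a}tek \cite{H87,Sw88}.

\begin{definition}
A \emph{$K$-linearizer} of $f_\lambda$ is a $K$-quasiconformal homeomorphism $\Phi:\C\to\C$ that is conformal on $\D$ and satisfies
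\[
\Phi(0)=0,\qquad\Phi(1)=\tfrac12,\qquad\Phi(\lambda w)=f_\lambda(\Phi(w))\quad\text{for all }w\in\cD .
\]
\end{definition}

By uniqueness, a $K$-linearizer extends $\phi_\lambda$, so it makes $\Delta_\lambda$ a $K$-quasidisk. Theorem \ref{thm:porosity} rests on the first half of the next result.

\begin{thmx}[Uniform linearization]\label{thm:linearization}
\leavevmode
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item For every $\gamma>0$ there is $K$ such that $f_\lambda$ has a $K$-linearizer for all $\lambda\in X_\gamma$.
\item For every $K$ there is $\gamma>0$ such that if $f_\lambda$ has a $K$-linearizer, then $\lambda\in X_\gamma$.
\end{enumerate}
\end{thmx}

\begin{corx}[Convergence up to the boundary]\label{cor:convergence}
If $\theta$ is of bounded type and $\lambda\to\ee(\theta)$ nontangentially, then the domains $\Delta_\lambda$ are uniform quasidisks and $\phi_\lambda\to\phi_{\ee(\theta)}$ uniformly on $\cD$. For any other $\theta\in\R$, no sequence $\lambda_n\to\ee(\theta)$ admits $K$-linearizers with $K$ independent of $n$.
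\end{corx}

Earlier results on nontangential approach concern compact subsets of the Siegel disk. Yoccoz \cite{Yo95} proved the convergence of the conformal radii of $\Delta_\lambda$ (see also \cite{BP08}), and Gumenyuk \cite{Gu06} proved the Carath\'eodory convergence of immediate basins. For $|\lambda|=1$, part (2) of Theorem \ref{thm:linearization} goes back to Herman \cite{H87} and Petersen \cite{Pe04}.

The critical orbit of a perturbed Siegel map has mostly been studied by renormalization: by Inou and Shishikura \cite{IS08} for rotation numbers of high type, and by Dudko, Lyubich and Selinger \cite{DLS} for those of periodic type. For neutral multipliers, Dudko and Lyubich \cite{DL22} obtained bounds that are uniform over all rotation numbers; see also \cite{DLim}. Our proofs use no renormalization theory.

\subsection{Outline}

The Douady--Ghys surgery glues a rotation into the unit disk along an invariant circle. To glue in a contraction, we need a map that is holomorphic outside the disk and pushes the circle inwards. We concentrate the entire push on one short arc, which we call the \emph{gate}.

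In Section \S\ref{sec:circle}, we construct such maps, together with circle homeomorphisms that agree with them off the gate. The Herman--\'Swi\k{a}tek argument gives bounds for these homeomorphisms that do not depend on the size of the gate.

In Section \S\ref{sec:linearization}, we build a Lipschitz curve that is invariant under multiplication by $\lambda$ except along one arc, of length about $\sqrt{1-|\lambda|}$. Matching this arc with the gate yields a surgery of bounded dilatation and proves Theorem \ref{thm:linearization}.

Section \S\ref{sec:porosity} proves Theorem \ref{thm:porosity}. The scheme is due to McMullen \cite{McM98}: find gaps in the Julia set near $\Delta_\lambda$ and transport them to every point and scale by univalent pullbacks. As in Lim's extension of that scheme \cite[\S2]{Lim23}, we pass between critical values by counting them. The attracting case needs a second source of gaps below the scale $\sqrt{1-|\lambda|}$.

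\subsection{Notation}

We write $\D(z,r)$ for the Euclidean disk, $\D$ for the unit disk, $\T$ for the unit circle, $|A|$ for the length of an arc $A\subset\T$, and $R_\theta(w)=\ee(\theta)w$. For positive quantities, both $x=O(y)$ and $y\succ x$ mean that $x\leq Cy$, and $x\asymp y$ means that $x\succ y\succ x$. The dependence of the implicit constants is specified in each section.

We freely use the following facts; see \cite{AIM}. A $K$-quasiconformal homeomorphism of $\C$ is quasisymmetric with constants depending only on $K$. A $K$-quasiconformal embedding of a domain is quasisymmetric on each compact subset, with constants depending only on $K$ and on the shape of the pair. It also distorts hyperbolic distances by an amount controlled by $K$.

\section{Circle maps with a gate}\label{sec:circle}

Fix an irrational number $\theta$ whose partial quotients are at most $N$. In this section, implicit constants depend only on $N$. We need two standard properties of $\theta$.
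\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\dist(k\theta,\Z)\succ1/k$ for all $k\geq1$.
\item\label{R2} Every interval of length $\delta$ in $\R/\Z$ contains a point $k\theta$ with $0\leq k=O(1/\delta)$.
\end{enumerate}

\subsection{The model maps}\label{ss:model}

The Blaschke product
\[
B(z)=z^2\,\frac{z-3}{1-3z}
\]
restricts to an orientation-preserving homeomorphism of $\T$. It fixes $1$ with local degree three, and its only pole outside $\D$ is a double pole at $\infty$.

For a closed arc $A\subset\T$, let $m_A$ be the M\"obius map that sends $\D$ onto the upper half plane, $A$ onto $[0,\infty]$, and $0$ to a point of modulus one. Comparing harmonic measures, we find
\begin{equation}\label{eqn:mobius}
m_A(0)=-e^{-i|A|/2},\qquad m_A(\infty)=-e^{i|A|/2}.
\end{equation}
Define a homeomorphism $P$ of $\RS$ by
\[
P(-re^{i\psi})=-r^{3/2}e^{3i\psi/2},\qquad P(re^{i\psi})=r^{3/2}e^{i(\pi+\psi)/2}\qquad(0\leq\psi\leq\pi).
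\]
It is conformal on the lower half plane and maps the upper half plane $3$-quasiconformally onto the second quadrant. On the real line we have $P=\Lambda_0\circ p$, where
\[
p(x)=\sgn(x)|x|^{3/2},\qquad\Lambda_0(re^{i\psi})=re^{i(\pi+\psi)/2}\qquad(0\leq\psi\leq\pi).
\]

Given $\alpha_-,\alpha_+\in(0,1]$, let $A=\{e^{it}:-\alpha_-\leq t\leq\alpha_+\}$, and let $A'$ be an arc of length $\frac32|A|$. Set
\[
\eta=m_{A'}^{-1}\circ P\circ m_A,\qquad
\Lambda=m_{A'}^{-1}\circ\Lambda_0\circ m_{A'},\qquad
g=m_{A'}^{-1}\circ p\circ m_A\circ B|_\T .
\]
These maps have the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\eta$ is a $3$-quasiconformal homeomorphism of $\RS$ that is conformal outside $\cD$ and maps $\cD$ into itself. By (\ref{eqn:mobius}), it fixes $\infty$.
\item\label{M2} $\Lambda$ maps $\D$ $2$-quasiconformally onto $\D\setminus\overline L$ and is the identity on $\T\setminus A'$. Here the \emph{lens} $L$ is the preimage under $m_{A'}$ of the open first quadrant.
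\item\label{M3} $g$ is a $C^1$ orientation-preserving homeomorphism of $\T$, and $\eta\circ B=\Lambda\circ g$ on $\T$.
\end{enumerate}
The \emph{gate} is the arc $B^{-1}(A)=g^{-1}(A')$.

Rotating $A'$ post-composes $g$ with the same rotation. So there is exactly one position of $A'$ for which $g$ has rotation number $\theta$, and we always take this position. Let $h:\T\to\R/\Z$ be the Poincar\'e semiconjugacy, normalized so that
\[
h\circ g=h+\theta,\qquad h(1)=0 .
\]

\subsection{Real bounds}

For a $C^1$ homeomorphism $u$ between circles, put
\[
D_u(x,y)=\frac{|u'(x)|\,|u'(y)|\,|x-y|^2}{|u(x)-u(y)|^2}.
\]
This quantity obeys the chain rule and is identically one for M\"obius maps. The next lemma is \'Swi\k{a}tek's inequality \cite{Sw88} for our family.

\begin{lemma}\label{lem:swiatek}
There is an absolute constant $C$ with the following property. If $T\subset\T$ is an arc and no point lies in more than $m$ of the arcs $T,g(T),\ldots,g^{k-1}(T)$, then $D_{g^k}\leq C^m$ on $T\times T$.
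\end{lemma}

\begin{proof}
Write $t=\log|x/y|$. Then
\[
D_p(x,y)=\frac{9\sinh^2(t/2)}{4\sinh^2(3t/4)}\leq1\quad\text{if }xy>0,\qquad
D_p(x,y)=\frac{9\cosh^2(t/2)}{4\cosh^2(3t/4)}\leq\frac94\quad\text{if }xy<0 .
\]
In the M\"obius coordinate $v=i(z+1)/(z-1)$, the map $B$ becomes $v\mapsto(v^3+3v)/2$. Take $s,t\in(0,2\pi)$ and let $v=\cot(s/2)$, $w=\cot(t/2)$ and $R=\sqrt{(1+v^2)(1+w^2)}$. Then
\[
D_B(e^{is},e^{it})=\left(\frac{3R}{v^2+vw+w^2+3}\right)^2 .
\]
The denominator is at least $R$. It is also at least $3(1+vw)=3R\cos\frac{s-t}{2}$. Hence $D_B\leq9$, and $D_B(e^{is},e^{it})\leq e^{C_0|s-t|}$ for an absolute constant $C_0$.

It follows that $D_g\leq81/4$ everywhere, and that $D_g\leq e^{C_0|T'|}$ on $T'\times T'$ whenever the arc $T'$ avoids $1$ and the two endpoints of the gate. At most $3m$ of our arcs meet these three points, and the total length of the arcs is at most $2\pi m$. The chain rule completes the proof.
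\end{proof}

We now run Herman's minimal interval argument \cite{H87}. We give the details because uniformity in $\alpha_\pm$ is essential.

\begin{proposition}\label{prop:real-bounds}
The map $h$ is a quasisymmetric homeomorphism with constant depending only on $N$.
\end{proposition}

\begin{proof}
For a half-open interval $I\subset\R/\Z$, let $I^*=h^{-1}(I)$ and $\nu(I)=|I^*|$. Then $\nu$ is a measure of full support, and $g(I^*)=(I+\theta)^*$.

We start with the top scale. The map $m_{A'}^{-1}\circ p\circ m_A$ extends to a $\frac32$-quasiconformal homeomorphism of $\D$, obtained by replacing $p$ with $u\mapsto u|u|^{1/2}$. By (\ref{eqn:mobius}), the extension moves $0$ a bounded hyperbolic distance. So the maps $g$ form an equicontinuous family. If $I$ has length at least $1/2$, then by \ref{R2} the first $O(1)$ images of $I^*$ under $g$ cover $\T$. Therefore
\begin{equation}\label{eqn:top}
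\nu(I)\succ1\qquad\text{if $I$ has length at least }1/2 .
\end{equation}

For disjoint arcs $Y,Z\subset\T$, consider the Liouville measure
\[
\mathcal L(Y,Z)=\int_Y\int_Z\frac{|dx|\,|dy|}{|x-y|^2}.
\]
Let $l=\min(|Y|,|Z|)$, and let $d$ be the length of the shorter of the two arcs between $Y$ and $Z$. Direct integration gives
\begin{equation}\label{eqn:liouville}
\mathcal L(Y,Z)=O(l/d),\qquad\text{and}\qquad\mathcal L(Y,Z)\geq\tfrac1{16}\quad\text{if }d\leq2l .
\end{equation}

Let $\delta\leq1/10$, and let $I,M,J$ be consecutive intervals of lengths $2\delta,\delta,2\delta$. Let $a>0$ be the infimum of $\nu$ over intervals of length $2\delta$, and choose such an interval $I_0$ with $\nu(I_0)\leq2a$. By \ref{R2}, there is $k=O(1/\delta)$ with $M+k\theta\subset I_0$. Then (\ref{eqn:liouville}) gives $\mathcal L(g^k(I^*),g^k(J^*))\geq1/16$.

By \ref{R1}, the first $k$ images of $(I\cup M\cup J)^*$ have overlap $O(1)$. Lemma \ref{lem:swiatek} and a change of variables give $\mathcal L(I^*,J^*)\succ1$. The complement of $I\cup M\cup J$ has length at least $1/2$, so (\ref{eqn:top}) and (\ref{eqn:liouville}) imply
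\[
\nu(I)\succ\nu(M)\qquad\text{and}\qquad\nu(J)\succ\nu(M).
\]
Given two adjacent intervals of length $2\delta$, apply this estimate successively to the two halves of either one. We find that their measures are comparable. Thus $\nu$ is doubling and in particular has no atoms, which proves the proposition.
\end{proof}

\subsection{Prescribing the gate}

\begin{lemma}\label{lem:gate}
There is $l_0=l_0(N)>0$ such that for any $l_-,l_+\in(0,l_0]$, we can choose $\alpha_-,\alpha_+$ so that $h$ maps the gate onto $[-l_-,l_+]$.
\end{lemma}

\begin{proof}
Write the image of the gate as $[-u_-,u_+]$, where $u_\pm$ are functions of $(\alpha_-,\alpha_+)$. The position of $A'$ depends continuously on $(\alpha_-,\alpha_+)$, because it is unique and the rotation number is continuous. The map $h$ also depends continuously, because it is unique and ranges in a compact family by Proposition \ref{prop:real-bounds}. Hence $u_\pm$ are continuous.

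By the same compactness, $u_+\geq l_0(N)$ when $\alpha_+=1$, and $u_+\to0$ uniformly in $\alpha_-$ as $\alpha_+\to0$. The analogous statements hold for $u_-$. Now apply the Poincar\'e--Miranda theorem on $[\alpha_0,1]^2$ with $\alpha_0$ sufficiently small.
\end{proof}

\section{Uniform linearization}\label{sec:linearization}

The core of Theorem \ref{thm:linearization} is the following special case.

\begin{theorem}\label{thm:surgery}
For every $N$ there are $K$ and $\varepsilon_0>0$ with the following property. If $\theta$ is irrational with partial quotients at most $N$ and $0<\varepsilon\leq\varepsilon_0$, then $f_\lambda$ has a $K$-linearizer for $\lambda=\ee(\theta+i\varepsilon)$.
\end{theorem}

In \S\ref{ss:linear} and \S\ref{ss:surgery} we fix such a $\lambda$ and write $\ell=\sqrt\varepsilon$. All implicit constants and dilatations there depend only on $N$.

\subsection{The linear model}\label{ss:linear}

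Define two functions on $\R/\Z$ by
\[
y(s)=\max_{k\geq0,\;n\in\Z}\left(-k\varepsilon-\frac{(s+k\theta-n)^2}{\ell}\right),\qquad
b(s)=y(s)+\varepsilon-y(s+\theta).
\]

\begin{lemma}\label{lem:linear}
For $\varepsilon_0$ sufficiently small, the following hold.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $y\leq y(0)=0$, and both $y$ and $b$ are $O(1)$-Lipschitz.
\item $b$ vanishes outside an interval $(-l_-,l_+)$ with $0<l_\pm=O(\ell)$. On this interval,
\[
b(s)\asymp\min(s+l_-,\,l_+-s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $y\leq y(0)=0$. By \ref{R2}, for each $s$ there is a term with $k=O(1/\ell)$ and $|s+k\theta-n|\leq\ell$, so $y\geq-C\ell$. Any term attaining the maximum at $s$ therefore has $|s+k\theta-n|=O(\ell)$, and so has slope $O(1)$ at $s$. Since $y$ is locally the maximum of finitely many terms, (1) follows.

The maximum of the terms with $k\geq1$ is $y(s+\theta)-\varepsilon$. Hence for $|s|\leq1/2$ we have $b=\max(0,\beta)$, where
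\[
\beta(s)=-\frac{s^2}{\ell}+\varepsilon-y(s+\theta)=\min_{k\geq1,\;n\in\Z}\left(k\varepsilon+\frac{(s+k\theta-n)^2-s^2}{\ell}\right).
\]
The first expression shows that $\beta(s)<0$ unless $|s|=O(\ell)$. The second is a minimum of affine functions, so $\beta$ is concave. Moreover $\beta(0)\succ\ell$: if $k\geq1/\ell$ then $k\varepsilon\geq\ell$, and otherwise $|k\theta-n|\succ\ell$ by \ref{R1}. Thus $\{\beta>0\}$ is an interval of the required form. The lower bound in (2) follows from concavity, and the upper bound from (1).
\end{proof}

We use the coordinate $w=\ee(s+it)$, in which the punctured unit disk is $\{t>0\}$. The maps
\[
S(s+it)=s+i\big(t+y(s)\big),\qquad V(s+it)=s+i\big(t+b(s-\theta)\big)
\]
are uniformly bi-Lipschitz on $\C/\Z$. We regard them as quasiconformal homeomorphisms of the $w$-sphere fixing $0$ and $\infty$. By the definition of $b$ and Lemma \ref{lem:linear}~(1),
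\begin{equation}\label{eqn:linear}
S\circ V\circ R_\theta=\lambda\,S,\qquad S(\D)\supset\D,\qquad S(1)=1 .
\end{equation}
Let $I=[\theta-l_-,\theta+l_+]$. Then $V$ is the identity on $\T\setminus\ee(I)$ and maps $\D$ onto $\D\setminus\overline{L_b}$, where
\[
L_b=\{\ee(s+it):s\in I,\ 0<t<b(s-\theta)\}.
\]

\subsection{The surgery}\label{ss:surgery}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Take $\varepsilon_0$ so small that $l_\pm\leq\min(l_0,1/8)$. By Lemma \ref{lem:gate}, we can choose the model of \S\ref{ss:model} so that $h$ maps the gate onto $[-l_-,l_+]$, that is, $h(A')=I$. By Proposition \ref{prop:real-bounds} and the Beurling--Ahlfors extension, $\ee\circ h$ extends to a $\T$-symmetric quasiconformal homeomorphism $H_0$ of $\RS$ fixing $0$, $1$ and $\infty$.

\begin{claim}
There is a quasiconformal homeomorphism $H$ of $\RS$ such that $H=H_0$ outside $\D$ and $H\circ\Lambda=V\circ H_0$ on $\cD$.
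\end{claim}

\begin{proof}
The two conditions define $H$ outside the lens $L$. They are compatible, because $\Lambda$ and $V$ are the identity on $\T\setminus A'$ and $\T\setminus\ee(I)$ respectively. It remains to map $L$ onto $L_b$ with boundary values
\begin{equation}\label{eqn:boundary}
x\mapsto H_0(x),\qquad\Lambda(x)\mapsto V(H_0(x))\qquad(x\in A').
\end{equation}

We unfold both regions onto slit spheres. Let $\sigma:L\to\RS\setminus A'$ be the $4$-quasiconformal map given by $re^{i\psi}\mapsto re^{4i\psi}$ in the coordinate $m_{A'}$. For $x\in A'$, it sends $x$ and $\Lambda(x)$ to the point $x$ on the inner and the outer side of the slit respectively.

Next, let $m=m_{\ee(I)}$ and $r(s)=m(\ee(s))$, and define $\sigma_b:L_b\to\RS\setminus\ee(I)$ by
\[
m\circ\sigma_b\big(\ee(s+it)\big)=\exp\left(\log r(s)+\frac{2\pi i\,t}{b(s-\theta)}\right).
\]
For $w\in\ee(I)$, it sends $w$ and $V(w)$ to the point $w$ on the inner and the outer side of the slit respectively. By Lemma \ref{lem:linear}, on $L_b$ we have
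\[
(\log r)'(s)\asymp\frac1{\dist(s,\partial I)}\asymp\frac1b,\qquad
\frac{\partial}{\partial t}\frac tb=\frac1b,\qquad
\left|\frac{\partial}{\partial s}\frac tb\right|=O\left(\frac1b\right),
\]
where $b=b(s-\theta)$. So $\sigma_b$ has bounded dilatation.

The map $\sigma_b^{-1}\circ H_0\circ\sigma$ has the boundary values (\ref{eqn:boundary}), and we take it as $H|_L$. The resulting homeomorphism is quasiconformal because circular arcs are removable.
\end{proof}

Define
\[
G=\begin{cases}
\eta\circ B&\text{on }\RS\setminus\D,\\
H^{-1}\circ V\circ R_\theta\circ H&\text{on }\cD .
\end{cases}
\]
On $\T$ we have $V\circ R_\theta\circ H=V\circ H_0\circ g=H\circ\Lambda\circ g$, so the two formulas agree by \ref{M3}. Each is the restriction of a quasiregular map of the sphere, so $G$ is quasiregular. We have $G(\cD)\subset\cD$. By \ref{M1}, the only preimage of $\infty$ is $\infty$ itself, with local degree two. Hence $G$ has degree two.

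Let $\Psi=S\circ H$. By (\ref{eqn:linear}),
\begin{equation}\label{eqn:conj}
\Psi\circ G=\lambda\,\Psi\qquad\text{on }\cD .
\end{equation}
So the Beltrami coefficient of $\Psi|_\D$ is $G$-invariant. Pull it back to $\bigcup_nG^{-n}(\D)$ and extend it by zero to obtain a Beltrami coefficient $\mu$.

If neither $z$ nor $G(z)$ lies in $\cD$, then $B(z)\notin\cD$ by \ref{M1}, and $G$ is holomorphic near $z$. Thus, apart from the null set $\bigcup_nG^{-n}(\T)$, the only step of an orbit outside $\D$ that can fail to be holomorphic is the one entering $\D$. It follows that $\mu$ is $G$-invariant and that its dilatation is at most three times that of $\Psi$.

Let $\chi$ be a quasiconformal homeomorphism with Beltrami coefficient $\mu$ that fixes $\infty$. Then $f=\chi\circ G\circ\chi^{-1}$ is a quadratic polynomial. The map $\Phi=\chi\circ\Psi^{-1}$ is conformal on $\Psi(\D)=S(\D)\supset\D$, and by (\ref{eqn:conj}) it satisfies $\Phi(\lambda w)=f(\Phi(w))$ on $\cD$. In particular $\Phi(0)$ is a fixed point of multiplier $\lambda$, so we can normalize $\chi$ to have $f=f_\lambda$ and $\Phi(0)=0$.

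Finally, $B$ has local degree three at $1$, so it is not injective on the outer half of any neighborhood of $1$. Hence $\chi(1)$ is the critical point $1/2$. Since $\Psi(1)=1$, we get $\Phi(1)=1/2$.
\end{proof}

\subsection{General multipliers}

Let $d_\D$ be the hyperbolic distance of curvature $-1$. We use S\l odkowski's theorem \cite{Sl91}: a holomorphic motion over $\D$ of a subset of $\C$ extends to a motion of $\C$, in which the map between two parameters at distance $d$ is $e^d$-quasiconformal.

\begin{lemma}\label{lem:motion}
Let $\lambda,\lambda'\in\D\setminus\{0\}$. If $f_\lambda$ has a $K$-linearizer, then $f_{\lambda'}$ has a $Ke^{d_\D(\lambda,\lambda')}$-linearizer.
\end{lemma}

\begin{proof}
The K\oe nigs map is $\kappa_\lambda(z)=z\prod_{j\geq0}(1-f_\lambda^j(z))$, and $\phi_\lambda(w)=\kappa_\lambda^{-1}\big(\kappa_\lambda(\frac12)\,w\big)$ near $0$. These formulas make sense at $\lambda=0$, where $\kappa_0(\frac12)=\frac14$. They show that the Taylor coefficients of $\phi_\lambda$ are holomorphic in $\lambda\in\D$. By the compactness of normalized univalent maps, $\{\phi_\lambda\}_{\lambda\in\D}$ is a holomorphic family of univalent maps on $\D$. So $\phi_{\lambda'}\circ\phi_\lambda^{-1}$ is a holomorphic motion of $\Delta_\lambda$ with parameter $\lambda'$. Compose its extension with the given linearizer.
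\end{proof}

\begin{lemma}\label{lem:stolz}
If $\ee(\theta)\in X_\gamma$, then $r\,\ee(\theta)\in X_{\gamma/2}$ for all $0<r<1$. Moreover, for every $M$, the set $\{\ee(\tau):|\tau-\theta|\leq M\operatorname{Im}\tau\}$ lies in $X_{\gamma'}$ for some $\gamma'=\gamma'(\gamma,M)>0$.
\end{lemma}

\begin{proof}
For $|u|=1$ and $0\leq t\leq1$ we have $|u-1|\leq2|tu-1|$, which gives the first statement. For the second, note that $|\theta-p/q|\leq(1+M)|\tau-p/q|$ for every rational $p/q$. Then use that $|\ee(u)-1|\asymp\min(1,\dist(u,\Z))$ on the closed upper half plane, with absolute constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linearization} \textnormal{(1)}]
Suppose first that $\lambda=\ee(\tau)\in X_\gamma$, where $\tau=x+i\varepsilon$ and $\varepsilon>0$. With $\gamma_0=\gamma/2\pi$, we have
\[
|\tau-p/q|\geq\gamma_0/q^2\qquad\text{for every rational }p/q .
\]
Let $N=\lceil2/\gamma_0\rceil$. We look for an irrational $\theta$ with partial quotients at most $N$ such that $|\theta-x|\leq4\varepsilon/\gamma_0$.

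If $x$ is such a number, take $\theta=x$. Otherwise, write $x=[a_0;a_1,a_2,\ldots]$ and let $n\geq0$ be the first index such that $a_{n+1}>N$ or the expansion ends at $a_n$. The convergent $p_n/q_n$ satisfies $|x-p_n/q_n|\leq\gamma_0/(2q_n^2)$, and therefore $\varepsilon\geq\gamma_0/(2q_n^2)$. The number $\theta=[a_0;a_1,\ldots,a_n,1,1,\ldots]$ then satisfies $|\theta-x|\leq2/q_n^2\leq4\varepsilon/\gamma_0$.

Let $\lambda'=\ee(\theta+i\min(\varepsilon,\varepsilon_0))$. The distance $d_\D(\lambda,\lambda')$ is bounded in terms of $\gamma$. If $\varepsilon\leq\varepsilon_0$, this follows from the Schwarz lemma for $\ee$ on the upper half plane. If $\varepsilon>\varepsilon_0$, both points lie in a fixed compact subset of $\D$. Theorem \ref{thm:surgery} and Lemma \ref{lem:motion} now give a $K(\gamma)$-linearizer of $f_\lambda$.

If $\lambda\in X_\gamma$ and $|\lambda|=1$, then by Lemma \ref{lem:stolz} the maps $f_{r\lambda}$ have $K(\gamma/2)$-linearizers. These are normalized at $0$ and $1$, and any subsequential limit as $r\to1$ is a $K(\gamma/2)$-linearizer of $f_\lambda$.
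\end{proof}

\subsection{Necessity}

If $\lambda^q$ is very close to $1$, then $f_\lambda^q$ looks like the identity near the critical point over a long range of scales. It also looks like a square there, and the two descriptions are incompatible.

\begin{proof}[Proof of Theorem \ref{thm:linearization} \textnormal{(2)}]
Let $\Phi$ be a $K$-linearizer of $f=f_\lambda$. Implicit constants now depend only on $K$. Suppose that $|\lambda^q-1|<\gamma/q$ for some $q$, where $\gamma$ is small. Then $\lambda=\omega e^x$ with $\omega^q=1$ and $|x|=O(\gamma/q^2)$. Replace $q$ by the order of $\omega$. We obtain
\[
\delta:=|\lambda^q-1|=O(\gamma/q),\qquad|\lambda^j-1|\geq1/q\quad\text{for }0<j<q .
\]

The finite critical values of $f^{q-1}$ are the points $\Phi(\lambda^j)$ with $0<j<q$. Hence $f^{q-1}$ has a univalent inverse branch $\psi$ on $\Phi(\D(1,1/q))$ such that $\psi(\Phi(w))=\Phi(\lambda^{1-q}w)$ on the convex set $\D(1,1/q)\cap\lambda^{q-1}\cD$. By quasisymmetry and the Koebe distortion theorem, there are $c=c(K)>0$ and $A>0$ such that
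\[
|\psi(z)-\psi(z')|\asymp A|z-z'|\qquad\text{on }\Phi(\D(1,3c/q)).
\]

Take $s>0$ with $\delta\leq s\leq c/q$, and let $z_s=\Phi(1-s)$. Apply the last estimate to the points $\Phi(\lambda^q(1-s))$ and $\Phi(\lambda^q)$. By quasisymmetry, their distance is comparable to $|z_s-\frac12|$. Therefore
\[
|\lambda|\,|z_s-\tfrac12|^2=|f(z_s)-f(\tfrac12)|\asymp A\,|z_s-\tfrac12| .
\]
So $|\Phi(1-s)-\Phi(1)|\asymp A$ for all such $s$. Quasisymmetry then forces $\delta\succ1/q$, which is impossible when $\gamma$ is small in terms of $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convergence}]
Let $\theta$ be of bounded type. By Lemma \ref{lem:stolz} and Theorem \ref{thm:linearization}~(1), the maps $f_\lambda$ in a Stolz angle have $K$-linearizers with a common $K$. Every subsequential limit is a $K$-linearizer of $f_{\ee(\theta)}$, so it equals $\phi_{\ee(\theta)}$ on $\cD$. The last statement follows from Theorem \ref{thm:linearization}~(2), since $X_\gamma$ is closed in $\cD\setminus\{0\}$.
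\end{proof}

\section{Uniform porosity}\label{sec:porosity}

Fix $\lambda\in X_\gamma$ with $|\lambda|\geq1/2$, and write $f=f_\lambda$, $J=J(f)$ and $\Delta=\Delta_\lambda$. Every point with $|z|>3$ escapes to infinity. Let $\Phi$ be a $K(\gamma)$-linearizer of $f$. In this section, implicit constants depend only on $\gamma$.

\subsection{Gaps near the linearization domain}

Let $F=\Phi^{-1}\circ f\circ\Phi$, and let $\mathcal F$ be the preimage under $\Phi$ of the Fatou set of $f$. Then $F(w)=\lambda w$ on $\cD$, and the finite critical values of $F^k$ are $\lambda,\ldots,\lambda^k$. Since $f(1-z)=f(z)$, both $\D$ and
\[
\D'=\Phi^{-1}(1-\Delta)
\]
lie in $\mathcal F$. Since $f$ is injective on $\Delta$ and $1/2\notin\Delta$, the open set $\D'$ is disjoint from $\cD$.

\begin{lemma}\label{lem:gaps}
There is $M=M(\gamma)\geq1$ such that for all $\zeta\in\T$ and $0<\rho\leq1/2$, the disk $\D(\zeta,M\rho)$ contains a disk of radius $\rho/M$ lying in $\mathcal F\setminus\cD$.
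\end{lemma}

\begin{proof}
We first find an integer $k\geq0$ and a disk $D_2$ such that
\begin{enumerate}[label=(\roman*)]
\item $k=O(1/\rho)$ and $|\lambda|^k\asymp1$;
\item $D_2$ has radius $\asymp\rho$ and lies within distance $O(\rho)$ of $\lambda^k\zeta$;
\item $D_2\subset\mathcal F\setminus\lambda^k\cD$.
\end{enumerate}
Write $\lambda=e^{-a}\ee(\theta)$, where $0\leq a\leq\log2$.

\vspace{0.1in}

\noindent\textbf{Case 1:} $a\leq\gamma\rho^2/2$.

By Dirichlet's theorem, there is a reduced fraction $p/q$ with $q\leq1/\rho$ and $|q\theta-p|\leq\rho$. Then
\[
\gamma\leq q|\lambda^q-1|\leq2\pi q\rho+q^2a\leq2\pi q\rho+\gamma/2,
\]
so $q\asymp1/\rho$. For $0\leq k<q$, the point $\lambda^k$ is within $O(\rho)$ of $\ee(kp/q)$. Hence some such $k$ satisfies $|\lambda^k\zeta-1|=O(\rho)$, and (i) holds.

Let $t=|\Phi(1-\rho)-\frac12|$. By quasisymmetry, $\Delta$ contains a disk of radius $\asymp t$ within distance $O(t)$ of $1/2$, and so does its mirror image $1-\Delta$. Applying $\Phi^{-1}$, we find a disk $D_2\subset\D'$ of radius $\asymp\rho$ within distance $O(\rho)$ of $1$.

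\vspace{0.1in}

\noindent\textbf{Case 2:} $a>\gamma\rho^2/2$.

Take $k=\lceil\rho/a\rceil$. Then $\rho\leq ka\leq\rho+a$, and (i) holds. Since $|\lambda|^k(1+\rho)\leq1$, the disk
\[
D_2=\lambda^k\,\D\big((1+\rho/2)\zeta,\;\rho/2\big)
\]
lies in $\D\setminus\lambda^k\cD$.

\vspace{0.1in}

In both cases, we pull $D_2$ back together with the disk
\[
D_1=\lambda^k\,\D\big((1-\rho)\zeta,\;\rho\big)\subset\lambda^k\D .
\]
For $1\leq i<j\leq k$ we have $|\lambda^i-\lambda^j|\geq|\lambda|^k\gamma/k\succ\rho$. So only $O(1)$ critical values of $F^k$ lie in the convex hull of $D_1\cup D_2$. Translate the segment joining the centers of $D_1$ and $D_2$ perpendicularly to itself. By the pigeonhole principle, there are a constant $c\asymp1$ and a translate $[w_1,w_2]$ such that $\D(w_i,2c\rho)\subset D_i$ for $i=1,2$, and the $2c\rho$-neighborhood $U$ of $[w_1,w_2]$ contains no critical value of $F^k$.

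Since $U$ is convex, the map $w\mapsto\lambda^{-k}w$ on $\D(w_1,2c\rho)$ extends to an inverse branch $\xi$ of $F^k$ on $U$. This branch is a $K^2$-quasiconformal embedding. The segment has length $O(\rho)$, so $\xi$ is uniformly quasisymmetric on its $c\rho$-neighborhood. Now $\xi(\D(w_1,c\rho))$ is a disk of radius $\asymp\rho$ within distance $2\rho$ of $\zeta$. Consequently, $\xi(\D(w_2,c\rho))$ contains a disk of radius $\asymp\rho$ within distance $O(\rho)$ of $\zeta$. By (iii), this disk lies in $\mathcal F$, and it misses $\cD$ because $F^k(\cD)=\lambda^k\cD$.
\end{proof}

Write $d(z)=\dist(z,\overline\Delta)$.

\begin{corx}[{\normalfont Visible gaps}]\label{cor:gaps}
For every $z\in J\setminus\overline\Delta$, there is a simply connected domain $W\subset\C\setminus\overline\Delta$ with $z\in W$ and $\dist(z,\partial W)\asymp d(z)$, such that the Fatou set contains a hyperbolic ball of $W$ of radius $\asymp1$ at hyperbolic distance $O(1)$ from $z$.
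\end{corx}

\begin{proof}
Write $w=\Phi^{-1}(z)=(1+\rho)\zeta$ with $\zeta\in\T$. Since $|z|\leq3$, we have $\rho=O(1)$.

If $\rho\leq1/(2M)$, let $W_0=\D(\zeta,2M\rho)\setminus\cD$, and take the disk given by Lemma \ref{lem:gaps}. Otherwise, let $W_0$ be $\C\setminus\cD$ slit along the ray through $-\zeta$, and take the disk $\D(R\zeta,1)$, where $R=O(1)$ is so large that $\Phi$ maps this disk into $\{|z|>3\}$.

In either case, $W_0$ is simply connected and contains $\D(w,\rho)$. The chosen disk lies in $\mathcal F$ and contains a hyperbolic ball of $W_0$ of radius $\asymp1$ at distance $O(1)$ from $w$. Set $W=\Phi(W_0)$.
\end{proof}

\subsection{Gaps at every point and scale}

\begin{proof}[Proof of Theorem \ref{thm:porosity}]
The Julia set of $\lambda z+z^2$ is a holomorphic motion of $\T$ over $\D$. So for $|\lambda|\leq1/2$, the set $J(f_\lambda)$ is the image of $\T$ under a $3$-quasiconformal homeomorphism of $\C$, and is porous with an absolute constant. Assume from now on that $|\lambda|\geq1/2$.

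The set $\overline\Delta$ is forward invariant and contains the critical point. Hence all inverse branches of all iterates of $f$ are defined and univalent on any simply connected domain in $\C\setminus\overline\Delta$. Moreover,
\begin{equation}\label{eqn:inner}
\text{if $x\in\overline\Delta$, then $\D(x,t)$ contains a disk of radius $\asymp t$ that misses $J$.}
\end{equation}
For $t\leq20$, quasisymmetry provides such a disk inside $\Delta$. For larger $t$ there is one in $\{|z|>3\}$.

Fix $z\in J$ and $r>0$. It suffices to find a disk of radius $\asymp r$ within distance $O(r)$ of $z$ that misses $J$. Let $z_j=f^j(z)$. Up to and including the first time that the orbit enters $\overline\Delta$, define
\[
s_j=\frac{d(z_j)}{|(f^j)'(z)|}.
\]
By the Koebe quarter theorem, whenever $s_j>0$,
\begin{equation}\label{eqn:quarter}
f^j\text{ maps }\D(z,s_j/4)\text{ univalently into }\D(z_j,d(z_j)).
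\end{equation}
If $s_j>r$ for all $j$, then the iterates of $f$ are uniformly bounded on $\D(z,r/4)$, contrary to $z\in J$. Let $j$ be the first index with $s_j\leq r$.

\vspace{0.1in}

\noindent\textbf{Case 1:} $j=0$.

Here $d(z)\leq r$. Apply (\ref{eqn:inner}) with $t=r$ at a point of $\overline\Delta$ nearest to $z$.

\vspace{0.1in}

\noindent\textbf{Case 2:} $j\geq1$ and $s_j\leq r/64$.

A quadratic polynomial is injective on any round disk that avoids its critical point, so $f$ is injective on $\D(z_{j-1},d(z_{j-1}))$. Since $s_{j-1}>r$, it follows from (\ref{eqn:quarter}) that $f^j$ is univalent on $\D(z,r/4)$. The image contains $\D(z_j,R)$, where $R=r|(f^j)'(z)|/16$.

Our assumption says that $d(z_j)\leq R/4$. By (\ref{eqn:inner}), the disk $\D(z_j,R/2)$ contains a disk of radius $\asymp R$ that misses $J$. By the Koebe distortion theorem, its preimage in $\D(z,r/4)$ contains a disk of radius $\asymp r$.

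\vspace{0.1in}

\noindent\textbf{Case 3:} $j\geq1$ and $r/64<s_j\leq r$.

Then $z_j\notin\overline\Delta$. Let $W$ be the domain given by Corollary \ref{cor:gaps} for $z_j$, and let $\varphi:(\D,0)\to(W,z_j)$ be a Riemann map, so that $|\varphi'(0)|\asymp d(z_j)$. Compose $\varphi$ with the inverse branch of $f^j$ sending $z_j$ to $z$. The result is a univalent map $(\D,0)\to(\C,z)$ whose derivative at $0$ has modulus $\asymp s_j\asymp r$. It sends a hyperbolic ball of radius $\asymp1$, at distance $O(1)$ from $0$, into the Fatou set. The Koebe theorems give the required disk.

\vspace{0.1in}

Thus $J$ is $c(\gamma)$-porous. It follows that for some $n=n(\gamma)$, whenever a square is divided into $n^2$ equal squares, at least one of them misses $J$. Hence the upper box dimension of $J$ is at most $\log(n^2-1)/\log n<2$.
\end{proof}

\subsection{The dimension gap}

We use Astala's theorem \cite{As94}: if $E'$ is the image of a compact set $E$ under a $K$-quasiconformal map of the plane, then
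\[
\frac1{\dim_HE'}-\frac12\geq\frac1K\left(\frac1{\dim_HE}-\frac12\right).
\]

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Let $t=|\lambda-\ee(\theta)|/2$ and $\lambda'=(1-t)\,\ee(\theta)$. By Lemma \ref{lem:stolz} and Theorem \ref{thm:porosity}, we have $\dim_HJ(f_{\lambda'})\leq2-\delta$, where $\delta$ depends only on the bound for the partial quotients of $\theta$. Since $|1-\overline{\lambda'}\lambda|\leq3t$,
\[
K:=e^{d_\D(\lambda,\lambda')}\leq\frac{4\,|1-\overline{\lambda'}\lambda|^2}{(1-|\lambda|^2)(1-|\lambda'|^2)}\leq18\,\frac{|\lambda-\ee(\theta)|}{1-|\lambda|}.
\]
By S\l odkowski's theorem, $J(f_\lambda)$ is a $K$-quasiconformal image of $J(f_{\lambda'})$. As $\dim_HJ(f_\lambda)\geq1$, Astala's theorem gives $2-\dim_HJ(f_\lambda)\geq\delta/(2K)$.
\end{proof}

\begin{thebibliography}{McM00}

\bibitem[As94]{As94} K.~Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994).

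\bibitem[AIM09]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[BP08]{BP08} X.~Buff and C.~L.~Petersen, \emph{On the size of linearization domains}, Math. Proc. Cambridge Philos. Soc. 145 (2008).

\bibitem[Dou87]{D87} A.~Douady, \emph{Disques de Siegel et anneaux de Herman}, Ast\'erisque 152--153 (1987).

\bibitem[DLi26]{DLim} D.~Dudko and W.~R.~Lim, \emph{Uniform bounds for bubbles of neutral quadratic polynomials}, arXiv:2609.15500.

\bibitem[DLy22]{DL22} D.~Dudko and M.~Lyubich, \emph{Uniform a priori bounds for neutral renormalization}, arXiv:2210.09280.

\bibitem[DLS20]{DLS} D.~Dudko, M.~Lyubich and N.~Selinger, \emph{Pacman renormalization and self-similarity of the Mandelbrot set near Siegel parameters}, J. Amer. Math. Soc. 33 (2020).

\bibitem[Ghy84]{G84} \'E.~Ghys, \emph{Transformations holomorphes au voisinage d'une courbe de Jordan}, C. R. Acad. Sci. Paris 298 (1984).

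\bibitem[Gum06]{Gu06} P.~Gumenyuk, \emph{Carath\'eodory convergence of immediate basins of attraction to a Siegel disk}, arXiv:math/0608644.

\bibitem[Her87]{H87} M.~Herman, \emph{Conjugaison quasi sym\'etrique des hom\'eomorphismes analytiques du cercle \`a des rotations}, manuscript, 1987.

\bibitem[IS08]{IS08} H.~Inou and M.~Shishikura, \emph{The renormalization for parabolic fixed points and their perturbation}, manuscript, 2008.

\bibitem[Lim23]{Lim23} W.~R.~Lim, \emph{Rigidity of J-rotational rational maps and critical quasicircle maps}, arXiv:2308.07217.

\bibitem[McM98]{McM98} C.~McMullen, \emph{Self-similarity of Siegel disks and Hausdorff dimension of Julia sets}, Acta Math. 180 (1998).

\bibitem[McM00]{McM00} C.~McMullen, \emph{Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps}, Comment. Math. Helv. 75 (2000).

\bibitem[Mil06]{Mil06} J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

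\bibitem[Pet96]{Pe96} C.~L.~Petersen, \emph{Local connectivity of some Julia sets containing a circle with an irrational rotation}, Acta Math. 177 (1996).

\bibitem[Pet04]{Pe04} C.~L.~Petersen, \emph{On holomorphic critical quasi-circle maps}, Ergodic Theory Dynam. Systems 24 (2004).

\bibitem[Shi98]{Sh98} M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. 147 (1998).

\bibitem[S\l o91]{Sl91} Z.~S\l odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991).

\bibitem[Smi10]{Sm10} S.~Smirnov, \emph{Dimension of quasicircles}, Acta Math. 205 (2010).

\bibitem[\'Swi88]{Sw88} G.~\'Swi\k{a}tek, \emph{Rational rotation numbers for maps of the circle}, Comm. Math. Phys. 119 (1988).

\bibitem[Yoc95]{Yo95} J.-C.~Yoccoz, \emph{Petits diviseurs en dimension 1}, Ast\'erisque 231 (1995).

\end{thebibliography}

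\end{document}
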